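\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Ann}{\mathrm{Ann}}
\newcommand{\leaf}{\mathcal{O}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Cour}[1]{[\![#1]\!]}
\newcommand{\Osk}[1]{\Omega_{\mathrm{sk}}^{#1}(\mathcal{O},F_\mathcal{O})}
\newcommand{\Csk}[1]{C_{\mathrm{sk}}^{#1}(\mathcal{E},\mathcal{F})}

\begin{document}

\title[The complex of a higher Dirac structure]{On the differential complex of a higher Dirac structure}
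\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bursztyn, Martinez Alba and Rubio associate to each leaf of an involutive isotropic subbundle of $TM+\wedge^kT^*M$ a complex of skew forms, with a chain map to the de Rham complex of the leaf. We give a short proof of their theorem: every skew form comes from an ordinary form on $M$, and their operator then becomes the exterior derivative. The argument also shows that the statement needs a correction, since on most leaves the operator depends on how forms are extended off the leaf. We prove the theorem wherever the operator is well defined, determine when this happens, and prove a version free of choices that covers all leaves, singular ones included.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A Dirac structure \cite{Co} can be described by a singular foliation with a closed $2$-form on each leaf. For the higher analogues of Dirac structures studied in \cite{Za,BMR}, ordinary forms on the leaves retain too little information. Bursztyn, Martinez Alba and Rubio \cite{BMR} therefore introduced a larger space of \emph{skew forms} on each leaf. The purpose of this note is to derive their main theorem about skew forms from the identity $d^2=0$ on the ambient manifold.

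\smallskip

\paragraph{\bf Description of the paper}
Let $L\subset TM+\wedge^kT^*M$ be an involutive isotropic subbundle and $\leaf$ a leaf of its projection to $TM$. The main theorem of \cite{BMR}, Theorem~4.10, asserts that an explicit operator $\delta$, recalled in \eqref{eq:delta}, is a differential on the space $\Osk{\bullet}$ of skew forms, and that the restriction
$$
r_\leaf:(\Osk{\bullet},\delta)\to(\Omega^{\bullet+k}(\leaf),d)
$$
is a chain map. The proof given there, the only one we know of, consists of four computations in Cartan calculus: one to show that $\delta$ preserves skewness, two for $\delta^2=0$, and an iterated one for the chain map.

We use two facts instead. Every skew $p$-form is the contraction $\overline{\omega}$ of a $(p+k)$-form $\omega$ on $M$ with $p$ vectors tangent to the leaf. Moreover, the formula for $\delta$ is the Koszul formula for $d\omega$ with its terms regrouped, so that
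\begin{equation}\label{eq:key}
\delta\,\overline{\omega}=\overline{d\omega}.
\end{equation}
All the assertions of the theorem can be read off from this identity.

The identity also exposes a problem with the statement. In \cite[Sec.~4.1]{BMR}, the operators $\Lie_X$, $i_Xd$ and $di_X$ are applied to forms along $\leaf$ by extending everything to $M$, and the result is taken to be independent of the extensions. This is not so: on $\RR^2$, the form $y\,dx$ vanishes along $\{y=0\}$, whereas $i_{\partial_x}d(y\,dx)=-dy$ does not. Thus \emph{the theorem cannot hold literally for all leaves, because $\delta$ need not be well defined}, even when $L$ is lagrangian. What we prove is the following.
\begin{itemize}
\item On every leaf, the identities asserted in \cite[Thm.~4.10]{BMR} hold if the extensions are taken from an ambient form. In particular, the theorem holds as stated whenever its operator is well defined (Theorem~\ref{thm:leaf}). Proposition~\ref{prop:ambiguity} lists the leaves on which the choice of ambient form is irrelevant.
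\item If sections along a leaf are replaced by sections over $M$, the same formula defines a differential with no choices and no regularity assumption. Restriction to each leaf is a chain map, and $L$ is encoded by a $1$-cocycle (Theorem~\ref{thm:general} and Corollary~\ref{cor:cocycle}).
\end{itemize}

Both facts used in the proof have precedents. Zambon \cite[Thm.~3.12]{Za} describes regular lagrangian subbundles by an ambient $(k+1)$-form, and such extensions in degree $p=1$ also occur in \cite{BMR}. The closest earlier work is Vaisman's truncated cohomology. For $k=1$ it appears in \cite[Sec.~2]{Va1} for regular subbundles, and in \cite[Sec.~1]{Va2}, with cochains defined on $L$, in general. In \cite[Appendix]{Va2}, truncated forms with several transverse arguments are viewed as restrictions of ambient forms and differentiated by the Koszul formula; this gives the complex of Corollary~\ref{cor:regular} when $L\cap\wedge^kT^*M=0$. The regrouped Koszul formula is the extended Cartan formula of Madsen and Swann \cite[Lemma~3.4]{MS}. Our contribution is to apply these ideas to the complex of \cite{BMR} and to correct its definition. Both facts are proved below.

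Section~\ref{sec:linear} contains the linear algebra and Section~\ref{sec:complex} the proof of the theorem. Section~\ref{sec:extensions} deals with the correction.

\smallskip

\paragraph{\bf Notation and conventions}
As in \cite{BMR}, we take $1\leq k\leq\dim M-1$. A subbundle $L\subset TM+\wedge^kT^*M$ is \emph{isotropic} if $i_X\beta+i_Y\alpha=0$ for all $X+\alpha$, $Y+\beta$ in the same fibre of $L$. It is \emph{involutive} if $\Gamma(L)$ is closed under
$$
\Cour{X+\alpha,Y+\beta}=[X,Y]+\Lie_X\beta-i_Yd\alpha.
$$
We write $\pr_1$ for the projection to $TM$, and $\Ann(E)$ for the space of $k$-forms killed by $i_X$ for all $X\in E$. We set $\omega(X_1,\ldots,X_p,\cdot)=i_{X_p}\cdots i_{X_1}\omega$. Distributions may have varying rank, and leaves are immersed submanifolds. All references to \cite{BMR} are to its arXiv version.

\section{Linear theory of skew forms}\label{sec:linear}

Let $V$ be a finite-dimensional vector space, fix subspaces $E\subseteq V$ and $A\subseteq\Ann(E)$, and put $F=\wedge^kV^*/A$. For $X\in E$, the contraction $i_X$ is defined on $F$. An element $\theta\in\wedge^pE^*\otimes F$ is \emph{skew} if
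\begin{equation}\label{eq:skew}
i_{X_p}\theta(X_0,\ldots,X_{p-1})\quad\text{is alternating in } X_0,\ldots,X_p\in E.
\end{equation}
Its \emph{restriction} $r\theta\in\wedge^{p+k}E^*$ is given by
\begin{equation}\label{eq:r}
r\theta(X_1,\ldots,X_{p+k})=i_{X_{p+k}}\cdots i_{X_{p+1}}\theta(X_1,\ldots,X_p).
\end{equation}
Each $\omega\in\wedge^{p+k}V^*$ gives an element $\overline{\omega}\in\wedge^pE^*\otimes F$, namely
$$
\overline{\omega}(X_1,\ldots,X_p)=\omega(X_1,\ldots,X_p,\cdot)+A.
$$
Clearly $\overline{\omega}$ is skew, and $r\overline{\omega}$ is the pullback of $\omega$ to $E$.

\begin{lemma}\label{lem:lift}
Every skew $\theta\in\wedge^pE^*\otimes F$ equals $\overline{\omega}$ for some $\omega\in\wedge^{p+k}V^*$.
\end{lemma}

\begin{proof}
Identify $F$ with a complement of $A$ in $\wedge^kV^*$, so that $\theta$ becomes a multilinear function on $E^p\times V^k$. It changes sign under every exchange of adjacent arguments that keeps the tuple in $E^p\times V^k$; for the positions $p$ and $p+1$, this is \eqref{eq:skew}.

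Take an ordered basis of $V$ that begins with a basis of $E$. Define $\omega$ on increasing tuples of basis vectors to be $\theta$ if the tuple lies in $E^p\times V^k$, and $0$ otherwise. Any tuple of basis vectors in $E^p\times V^k$ can be sorted by exchanging adjacent entries that are out of order. These exchanges keep it in $E^p\times V^k$, because the vectors of $E$ come first in the basis, so they change $\theta$ and $\omega$ by the same sign. On the sorted tuple $\theta$ and $\omega$ agree, both being zero if an entry is repeated. Hence $\theta=\omega$ on $E^p\times V^k$.
\end{proof}

With local frames in place of bases, the same construction applies to smooth sections of vector bundles.

\section{The differential complex}\label{sec:complex}

From now on, $L\subset TM+\wedge^kT^*M$ is an isotropic subbundle such that the distribution $E=\pr_1(L)$ is integrable. We put $A_L=L\cap\wedge^kT^*M$, which lies in $\Ann(E)$ by isotropy.

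Along a leaf $\tau:\leaf\hookrightarrow M$, the kernel $A_L|_\leaf$ of the surjection $L|_\leaf\to T\leaf$ is a vector bundle. Let $F_\leaf=\wedge^kT^*M|_\leaf/A_L|_\leaf$, let $\Osk{p}$ be the space of skew sections of $\wedge^pT^*\leaf\otimes F_\leaf$, and let $r_\leaf:\Osk{p}\to\Omega^{p+k}(\leaf)$ be given by \eqref{eq:r}. The operator of \cite[Def.~4.6]{BMR} is
\begin{align}\label{eq:delta}
\delta\theta(X_0,\ldots,X_p)={}&\sum_{j}(-1)^j\Lie_{X_j}\big(\theta(X_0,\ldots,\widehat{X}_j,\ldots,X_p)\big)\nonumber\\
&+\sum_{j<l}(-1)^{j+l}\theta([X_j,X_l],X_0,\ldots,\widehat{X}_j,\ldots,\widehat{X}_l,\ldots,X_p)\\
&+(-1)^{p+1}di_{X_p}\big(\theta(X_0,\ldots,X_{p-1})\big),\nonumber
\end{align}
for $X_0,\ldots,X_p\in\Gamma(T\leaf)$. To evaluate it, one extends the vector fields and representatives of the forms to $M$, applies the operators there, restricts to $\leaf$ and reduces modulo $A_L$. We first evaluate the expression on $M$ itself, cf.\ \cite[Lemma~3.4]{MS}.

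\begin{lemma}\label{lem:cartan}
Let $\omega\in\Omega^{p+k}(M)$ and $X_0,\ldots,X_p\in\Gamma(TM)$. With $\omega(\ldots,\cdot)$ in place of $\theta(\ldots)$, the right-hand side of \eqref{eq:delta} equals $(d\omega)(X_0,\ldots,X_p,\cdot)$.
\end{lemma}

\begin{proof}
For $Y_1,\ldots,Y_k\in\Gamma(TM)$, expand $(d\omega)(X_0,\ldots,X_p,Y_1,\ldots,Y_k)$ by the Koszul formula. Its terms fall into three groups, which give the three lines of \eqref{eq:delta} evaluated on $Y_1,\ldots,Y_k$.
\begin{itemize}
\item The derivative along $X_j$ and the brackets $[X_j,Y_a]$ give the $j$-th Lie derivative. Indeed, moving $[X_j,Y_a]$ to the place of $Y_a$ turns its sign $(-1)^{j+p+a}$ into $-(-1)^j$.
\item The brackets $[X_j,X_l]$ give the second line.
\item The derivatives along the $Y_a$ and the brackets $[Y_a,Y_b]$ give $(-1)^{p+1}$ times the Koszul formula for $d\big(\omega(X_0,\ldots,X_p,\cdot)\big)$.\qedhere
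\end{itemize}
\end{proof}

A \emph{lift} of $\theta\in\Osk{p}$ near $x\in\leaf$ is a $(p+k)$-form $\omega$, defined near $x$ in $M$, such that $\overline{\omega}=\theta$ near $x$ in $\leaf$. Lifts exist by Lemma~\ref{lem:lift}, since $\leaf$ is locally embedded. Once the vector fields have been extended, in any way, a lift provides the extensions $\omega(\ldots,\cdot)$ of all the forms $\theta(\ldots)$ in \eqref{eq:delta}. We then say that $\delta\theta$ is \emph{computed with} $\omega$.

\begin{theorem}\label{thm:leaf}
Let $\leaf$ be any leaf, let $\theta\in\Osk{p}$, and compute $\delta\theta$ with a lift $\omega$. Then $\delta\theta$ is a skew $(p+1)$-form with lift $d\omega$, the form $\delta(\delta\theta)$ computed with $d\omega$ is zero, and $r_\leaf\delta\theta=d\,r_\leaf\theta$.

In particular, whenever \eqref{eq:delta} is independent of the extensions, as is presupposed in \cite{BMR}, $\delta$ is a differential on $\Osk{\bullet}$ and $r_\leaf$ is a chain map.
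\end{theorem}

\begin{proof}
The assertions are local on $\leaf$. Brackets of extensions of the $X_j$ extend their brackets on $\leaf$, so Lemma~\ref{lem:cartan} gives $\delta\theta=\overline{d\omega}$. This is a skew form, and
$$
\delta(\delta\theta)=\overline{dd\omega}=0,\qquad
r_\leaf\delta\theta=\tau^*d\omega=d\tau^*\omega=d\,r_\leaf\theta. \qedhere
$$
\end{proof}

\smallskip

\paragraph{\bf Regular case.}
Suppose that $E$ has constant rank and that $\Lie_X$ preserves $\Gamma(A_L)$ for $X\in\Gamma(E)$. Then $F=\wedge^kT^*M/A_L$ is a vector bundle over $M$, and $\Lie_X$ and $di_X$ act on $\Gamma(F)$. So \eqref{eq:delta} makes sense, with nothing to extend, on the space $\Omega^\bullet_{E\text{-}\mathrm{sk}}(M,F)$ of skew sections of $\wedge^\bullet E^*\otimes F$. This is the global complex of \cite[Sec.~4.2]{BMR}.

\begin{corollary}\label{cor:regular}
In the regular case, $\delta$ is a differential on $\Omega^\bullet_{E\text{-}\mathrm{sk}}(M,F)$, and $r$ is a chain map to $\Gamma(\wedge^{\bullet+k}E^*)$ with its leafwise differential. The map $\omega\mapsto\overline{\omega}$ exhibits $\Omega^\bullet_{E\text{-}\mathrm{sk}}(M,F)$ as a quotient complex of $(\Omega^{\bullet+k}(M),d)$.
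\end{corollary}

\begin{proof}
The map $\omega\mapsto\overline{\omega}$ is onto by Lemma~\ref{lem:lift} and a partition of unity, and it satisfies \eqref{eq:key} by Lemma~\ref{lem:cartan}. The rest follows as in Theorem~\ref{thm:leaf}.
\end{proof}

\section{The role of extensions}\label{sec:extensions}

\subsection{Dependence on the lift}
On a single leaf, different lifts may give different values of $\delta\theta$. We show this for a family taken from \cite[Ex.~4.18]{BMR}.

\begin{example}\label{ex:counter}
Let $k=2$ and $M=\RR^5$, with coordinates $x_1,x_2,x_3,y_1,y_2$. Let $E$ be spanned by the $\partial_{x_i}$, so that $\Ann(E)$ is spanned by $dy_1\wedge dy_2$, and let $\nu=dx_1\wedge dx_2\wedge dx_3$. For a function $f$ of $y_1$, consider the lagrangian subbundle
$$
L_f=\{X+f\,i_X\nu+\alpha \;|\; X\in E,\ \alpha\in\Ann(E)\}.
$$
It is involutive when $f$ is constant. On the leaf $\leaf=\{y_1=y_2=0\}$ of $L_0$, the form $\theta=0\in\Osk{1}$ has the lifts $0$ and $y_1\nu$. They give $\delta\theta(\partial_{x_1},\partial_{x_2})$ the values $0$ and $dy_1\wedge dx_3$, which are different in $F_\leaf$.

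Furthermore,
$$
\Cour{\partial_{x_1}+f\,i_{\partial_{x_1}}\nu,\ \partial_{x_2}+f\,i_{\partial_{x_2}}\nu}=f'\,dy_1\wedge dx_3,
$$
so $L_{y_1}$ is not involutive. Yet along each leaf it coincides with an involutive subbundle $L_c$, with $c$ constant. Hence involutivity cannot be tested on the restrictions $L|_\leaf$ one leaf at a time, and the cocycle condition of \cite[Cor.~4.11]{BMR} must involve data off the leaf.
\end{example}

The identity \eqref{eq:key} lets us determine the ambiguity exactly.

\begin{proposition}\label{prop:ambiguity}
Let $\theta\in\Osk{p}$ and $\theta'\in\Osk{p+1}$. Then $\theta'$ is locally the value of $\delta\theta$ for some lift if and only if $r_\leaf\theta'=d\,r_\leaf\theta$. Consequently, $\delta$ is independent of the lifts if and only if $r_\leaf$ is injective in positive degrees. This happens precisely when
\begin{itemize}
\item[(a)] $\leaf$ is open or a point, or
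\item[(b)] $A_L|_\leaf=\Ann(T\leaf)$, and $k=1$ or $\dim\leaf=1$.
\end{itemize}
\end{proposition}

\begin{proof}
The condition on $\theta'$ is necessary by Theorem~\ref{thm:leaf}. Assume that it holds, and take coordinates $(x_i,y_a)$ in which $\leaf$ is locally $\{y=0\}$. Let $\omega$ be a lift of $\theta$, and $\eta$ a lift of $\theta'-\overline{d\omega}$. Then $\tau^*\eta=0$, so $\eta=\sum_a dy_a\wedge\beta_a$ along $\leaf$ for some forms $\beta_a$. The form $\omega'=\omega+\sum_a y_a\beta_a$ is another lift of $\theta$, and $\overline{d\omega'}=\overline{d\omega}+\overline{\eta}=\theta'$.

By Lemma~\ref{lem:lift}, the kernel of $r_\leaf$ is spanned at each point by the $\overline{\eta}$, where $\eta$ is a coordinate monomial containing some $dy_a$. In case (a), either there are no such monomials or there are no nonzero forms of positive degree on $\leaf$. In case (b), contracting such a monomial of degree $p+k$ with $p\geq1$ of the $\partial_{x_i}$ leaves no $dx_i$, so $\overline{\eta}=0$.

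Conversely, suppose that $r_\leaf$ is injective in degree $1$ and that (a) fails. Taking $\eta=dx_1\wedge\gamma$ with $\gamma\in\Ann(T\leaf)$ gives $\gamma\in A_L$, so $A_L|_\leaf=\Ann(T\leaf)$. If $k\geq2$ and $\dim\leaf\geq2$, there is a monomial $\eta$ of degree $k+1\leq\dim M$ containing $dx_1$, $dx_2$ and $dy_1$. Then $i_{\partial_{x_1}}\eta\notin\Ann(T\leaf)$, so $\overline{\eta}\neq0$, a contradiction.
\end{proof}

Ordinary Dirac structures fall under (b), so the problem does not arise for them.

\begin{remark}
On any leaf, the lifts can be chosen so that \eqref{eq:delta} defines a differential on $\Osk{\bullet}$ for which $r_\leaf$ is a chain map. Indeed, a projection $\pi:TM|_\leaf\to T\leaf$ gives a right inverse $s(\eta)=\overline{\pi^*\eta}$ of $r_\leaf$, and Proposition~\ref{prop:ambiguity} allows the choice $\delta=s\circ d\circ r_\leaf$. This differential is not canonical, and it only sees the restriction $r_\leaf\theta$.
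\end{remark}

\subsection{A complex without choices}
To remove the ambiguity, we differentiate before restricting to a leaf. Let $\cA=\Gamma(L)\cap\Omega^k(M)$ and $\cF=\Omega^k(M)/\cA$. Let $\cE$ be a $C^\infty(M)$-module of vector fields whose set of values at each point $x$ is $E_x$, and assume that
\begin{equation}\label{eq:hyp}
[\cE,\cE]\subseteq\cE,\qquad \Lie_X\cA\subseteq\cA\quad\text{for all } X\in\cE.
\end{equation}
The standing hypotheses of \cite[Sec.~4.2]{BMR}, integrability of $E$ and invariance of $A_L$, give \eqref{eq:hyp} for the module of all vector fields tangent to $E$. If $L$ is involutive, \eqref{eq:hyp} holds for $\cE=\pr_1(\Gamma(L))$, since $\Cour{X+\alpha,\beta}=\Lie_X\beta$.

Let $\Csk{p}$ be the space of alternating $C^\infty(M)$-multilinear maps $\theta:\cE^p\to\cF$ that satisfy \eqref{eq:skew} for arguments in $\cE$. For $X\in\cE$, the operators $\Lie_X$ and $di_X$ act on $\cF$, so \eqref{eq:delta} involves no choices. The function \eqref{eq:r} is alternating and depends pointwise on its last argument, hence on all of them. It therefore defines a form $r_\leaf\theta\in\Omega^{p+k}(\leaf)$ on each leaf.

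\begin{theorem}\label{thm:general}
Under \eqref{eq:hyp}, the operator \eqref{eq:delta} is a differential on $\Csk{\bullet}$, and
$$
r_\leaf:(\Csk{\bullet},\delta)\to(\Omega^{\bullet+k}(\leaf),d)
$$
is a chain map for every leaf $\leaf$.
\end{theorem}

\begin{proof}
The rank of $E$ is lower semicontinuous, so it is locally constant on a dense open set $U$. Near each point of $U$, the bundles $E$ and $A_L$ have frames consisting of elements of $\cE$ and $\cA$. Hence Corollary~\ref{cor:regular} applies on each component of $U$, where every $\theta\in\Csk{p}$ is given, by $C^\infty(M)$-multilinearity, by a skew section of $\wedge^pE^*\otimes F$.

The following therefore hold over $U$, for arguments in $\cE$: the map $\delta\theta$ is alternating, $C^\infty(M)$-multilinear and skew; $\delta(\delta\theta)=0$; and $r\delta\theta$ is given by the Koszul formula applied to $r\theta$. Each of these says that some smooth form on $M$ vanishes or takes values in $L$. Such conditions are closed, so they hold on all of $M$. Restricting the last one to $\leaf$, to which the elements of $\cE$ are tangent, gives $r_\leaf\delta\theta=d\,r_\leaf\theta$.
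\end{proof}

Finally, take $\cE=\pr_1(\Gamma(L))$ and define $\varepsilon:\cE\to\cF$ by $\varepsilon(X)=\alpha+\cA$ for $X+\alpha\in\Gamma(L)$. This map is skew because $L$ is isotropic. It determines $L$, since $X+\alpha\in\Gamma(L)$ exactly when $X\in\cE$ and $\alpha+\cA=\varepsilon(X)$. We obtain the corrected form of \cite[Thm.~4.2 and Cor.~4.11]{BMR}.

\begin{corollary}\label{cor:cocycle}
The subbundle $L$ is involutive if and only if $\cE=\pr_1(\Gamma(L))$ satisfies \eqref{eq:hyp} and $\delta\varepsilon=0$. In that case $r_\leaf\varepsilon$ is a closed $(k+1)$-form on each leaf.
\end{corollary}

\begin{proof}
We have seen that involutivity implies \eqref{eq:hyp}. Given \eqref{eq:hyp} and sections $X+\alpha$, $Y+\beta$ of $L$, formula \eqref{eq:delta} reads
$$
\delta\varepsilon(X,Y)=(\Lie_X\beta-i_Yd\alpha+\cA)-\varepsilon([X,Y]).
$$
This vanishes if and only if $\Cour{X+\alpha,Y+\beta}\in\Gamma(L)$. The last assertion follows from Theorem~\ref{thm:general}.
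\end{proof}

\end{document}
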